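# Quasi-maximum likelihood for log-GARCH models on the whole stationarity region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francq, Wintenberger and Zakoïan proved that the Gaussian quasi-maximum likelihood estimator (QMLE) of the asymmetric log-GARCH(p,q) model is strongly consistent under a log-moment condition on the observations. They proved asymptotic normality under, in addition, a Cramér condition and a uniform contraction condition. We remove all three conditions. Throughout the region where the top Lyapunov exponent is negative, the QMLE is strongly consistent and has a Gaussian limit at rate √n, even when the Fisher information is infinite. The usual covariance estimator remains consistent. We also give an explicit necessary and sufficient condition for the limit to be nonsingular.

## 1. Model and results

### 1.1 Setting

Let $(\eta_t)$ be iid with $\mathbb P(\eta_0=0)=0$ and $\mathbb E\eta_0^2=1$, and let $\epsilon_t=\sigma_t\eta_t$. Write
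$$Z_t=\eta_t^2,\quad \xi_t=\log Z_t,\quad h_t=\log\sigma_t^2,\quad y_t=\log\epsilon_t^2=h_t+\xi_t,\quad I_t^\pm=1\{\pm\eta_t>0\}.$$
For $q\ge1$ and $p\ge0$, the model is
$$h_t=\omega+\sum_{i=1}^q\alpha_i'x_{t-i}+\sum_{j=1}^p\beta_jh_{t-j}.\tag{1}$$
The choice $x_t=(I_t^+y_t,I_t^-y_t)'$, with $\alpha_i=(\alpha_{i+},\alpha_{i-})'$, gives the asymmetric log-GARCH model of [1]. Adding $I_t^-$ as a third coordinate of $x_t$ gives the extended model of [2]. We treat both.

The parameter is $\theta=(\omega,\alpha_1',\dots,\alpha_q',\beta_1,\dots,\beta_p)'\in\mathbb R^d$, with true value $\theta_0$. Put $A_\theta(z)=\sum_i\alpha_iz^i$ and $B_\theta(z)=1-\sum_j\beta_jz^j$. We omit the subscript at $\theta_0$. The vector
$$w_t=(1,x_{t-1}',\dots,x_{t-q}',h_{t-1},\dots,h_{t-p})'$$
satisfies $h_t=\theta_0'w_t$. Since $y_t=\theta_0'w_t+\xi_t$, we have
$$w_{t+1}=\mathbf C_tw_t+\mathbf b_t,\tag{2}$$
where $\mathbf C_t$ depends only on the sign of $\eta_t$, and $\mathbf b_t$ is a function of $\eta_t$ of size $O(1+|\xi_t|)$.

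Let $\gamma$ be the top Lyapunov exponent of $(\mathbf C_t)$. It equals the exponent used in [1,2], because the constant and indicator coordinates only add a nilpotent block.

We assume throughout:

- **H1.** $\Theta$ is compact and contains $\theta_0$, and $B_\theta(z)\ne0$ for $|z|\le1$ and $\theta\in\Theta$.
- **H2.** $\gamma<0$ and $\mathbb E\log^+|\xi_0|<\infty$.
- **H3.** The support of $\eta_0$ contains two positive and two negative values. If $p>0$, then $B$ and the vector polynomial $A$ have no common zero, and $(\alpha_q,\beta_p)\ne0$ at $\theta_0$.

Under H2 there is a unique stationary solution, and it is nonanticipative and ergodic ([1, Theorem 2.1], [2]). We observe this solution at times $1,\dots,n$.

Let $\tilde h_t(\theta)$ be computed from (1) and the observations. The initial values may be random but do not depend on $n$. If they depend on $\theta$, they are bounded on $\Theta$ and, for Theorem 2(b,c), continuously differentiable near $\theta_0$. A QMLE $\hat\theta_n$ is a measurable minimizer over $\Theta$ of
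$$\sum_{t=1}^n\{\epsilon_t^2e^{-\tilde h_t(\theta)}+\tilde h_t(\theta)\}.$$
Dropping a fixed number of initial terms, as in [1], does not affect the proofs.

### 1.2 Previous results

Assumptions A1–A4 of [1] imply H1–H3 and
$$\mathbb E|\xi_0|^{s}<\infty\quad\text{for some }s>0.\tag{3}$$
Theorem 4.1 of [1] proves strong consistency under A1–A4 and

- **A5.** $\mathbb E|\log\epsilon_0^2|<\infty$.

Let $L$ be the lag operator. Then $g_t=B(L)^{-1}w_t$ is the gradient of the stationary log-volatility at $\theta_0$. Theorem 4.2 of [1] proves
$$\sqrt n(\hat\theta_n-\theta_0)\Rightarrow N(0,(\kappa_4-1)J^{-1}),\qquad J=\mathbb Eg_0g_0',\quad \kappa_4=\mathbb E\eta_0^4.\tag{4}$$
It assumes in addition that $\theta_0$ is interior, that $\kappa_4<\infty$, and

- **A7.** $\mathbb Ee^{s|\xi_0|}<\infty$ for some $s>0$, and $\sum_i\max(|\alpha_{i+}+\beta_i|,|\alpha_{i-}+\beta_i|)<1$.

The later paper [2] extends both theorems to the larger model and keeps A5 and A7. To my knowledge these are the best results for this estimator. The papers [3,4] study different estimators, based on an ARMA representation of $y_t$ with constant coefficients and finite variance. For standard GARCH, strict stationarity is known to suffice [5], but there the volatility is bounded away from zero.

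The proof in [1] relies on the integrability of $\sigma_t^2/\sigma_t^2(\theta)$ near $\theta_0$. Perturbing $\alpha_{1+}$ and $\alpha_{1-}$ in both directions shows that this forces $|y_t|$ to have an exponential moment. Under H2, $|y_t|$ need not have any moment, so a different method is needed.

### 1.3 New results

**Theorem 1.** Under H1–H3 and (3), $\hat\theta_n\to\theta_0$ almost surely.

Define the subspace of directions with finite information,
$$\mathcal S=\{u\in\mathbb R^d:\mathbb E(u'g_0)^2<\infty\}=\{u\in\mathbb R^d:\mathbb E(u'w_0)^2<\infty\}.$$
It always contains the $\omega$-axis. Let $P$ be the orthogonal projection onto $\mathcal S$. Put $J_{\mathcal S}=\mathbb E[(Pg_0)(Pg_0)']$, and let $\Sigma$ be its Moore–Penrose inverse. Lemma 1 below shows that $\Sigma$ has range $\mathcal S$. If $J$ is finite, then $\Sigma=J^{-1}$.

**Theorem 2.** Assume H1–H3, $\kappa_4<\infty$, and that $\theta_0$ is interior to $\Theta$. Then:

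(a) $\sum_{t=1}^n\{\tilde h_t(\hat\theta_n)-h_t\}^2=O_P(1)$.

(b) We have
$$\sqrt n(\hat\theta_n-\theta_0)=\frac1{\sqrt n}\sum_{t=1}^n(Z_t-1)\Sigma g_t+o_P(1)\Rightarrow N(0,(\kappa_4-1)\Sigma).$$

(c) Put $\hat g_t=\nabla\tilde h_t(\hat\theta_n)$, $\hat J_n=n^{-1}\sum_t\hat g_t\hat g_t'$ and $\hat\kappa_4=n^{-1}\sum_t\epsilon_t^4e^{-2\tilde h_t(\hat\theta_n)}$. Then $\hat J_n^{-1}\to\Sigma$ and $\hat\kappa_4\to\kappa_4$ in probability.

Theorem 2 uses none of A5, A7 and (3), and it makes no regular variation assumption. It implies that the usual $t$-statistic for $v'\theta_0$ is asymptotically standard normal whenever $v\not\perp\mathcal S$.

Let $p_\pm=\mathbb EI_0^\pm$, let $A_+$ and $A_-$ be the first two coordinates of $A$, and put $\Phi=B-p_+A_+-p_-A_-$.

**Theorem 3.** Under H1–H3 the following are equivalent.

1. $\Sigma$ is nonsingular.
2. $\mathbb E(\log\epsilon_0^2)^2<\infty$.
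3. $\mathbb E\xi_0^2<\infty$, $\Phi$ has no zero in $|z|\le1$, and
$$\varrho:=\frac{p_+p_-}{2\pi}\int_0^{2\pi}\left|\frac{A_+-A_-}{\Phi}(e^{i\lambda})\right|^2d\lambda<1.$$

So, under the assumptions of Theorem 2, condition 3 is necessary and sufficient for the classical conclusion (4).

Now consider the model of [1] with $p=q=1$, and put $\mu_\pm=\alpha_\pm+\beta$. Condition A7 restricts $(\mu_+,\mu_-)$ to the square $\max|\mu_\pm|<1$. Theorems 1 and 2 cover the unbounded region $|\mu_+|^{p_+}|\mu_-|^{p_-}<1$.

**Corollary 4.** In this first-order model, assume the hypotheses of Theorem 2 and $\mathbb E\xi_0^2<\infty$.

(a) If $p_+\mu_+^2+p_-\mu_-^2<1$, then (4) holds.

(b) Otherwise $\Sigma$ has rank two and positive diagonal entries, and $\hat\mu_\pm-\mu_\pm=o_P(n^{-1/2})$. Moreover
$$\hat\mu_\pm-\mu_\pm=O_P(n^{-1/\kappa}),$$
where $\kappa\in(0,2]$ solves $p_+|\mu_+|^\kappa+p_-|\mu_-|^\kappa=1$.

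For example, the Swiss franc fit in Table 1 of [1] has $(\hat\mu_+,\hat\mu_-)=(1.000,0.990)$. It violates A7 and falls under (a). Gaussian innovations with $(\alpha_+,\alpha_-,\beta)=(0.9,0.2,0.5)$ fall under (b), with $\kappa<1$.

**Sources of ideas.** The use of convexity is in the spirit of Pollard [6]. The determinant bound (10) and the recursion for $Q_t$ in Section 5 come from Lai and Wei [7]. The restarts in Lemma 2 are inspired by Hoffmann-Jørgensen [8]. The variance calculation for Theorem 3 parallels the one for bilinear models in [9]. The number $\kappa$ is Kesten's exponent [10]. Rates faster than $\sqrt n$ for M-estimators with regularly varying regressors appear in [11].

## 2. Preliminaries

We write $|\cdot|$ for Euclidean and Frobenius norms, and $\preceq$ for the order on symmetric matrices. Unmarked sums, maxima and minima over $t$ run from $1$ to $n$. For a real sequence $X$, put $\|X\|^2=\sum_tX_t^2$ and $\|X\|_T^2=\sum_{t\in T}X_t^2$.

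Let $\mathcal F_t=\sigma(\eta_j:j\le t)$. A sequence is *predictable* if its $t$-th term is $\mathcal F_{t-1}$-measurable. The sequences $w$, $h$ and $g$ are predictable.

The letters $C,c$ denote positive constants, and $K$ denotes an a.s. finite random variable that does not depend on $n,t,\theta$. These may change from line to line. The constant $\rho<1$ is fixed sufficiently close to $1$.

### Matrix products

Put $\Pi_{t,j}=\mathbf C_{t-1}\cdots\mathbf C_j$ and $\Pi_{j,j}=I$, so that $w_t=\sum_{i\ge0}\Pi_{t,t-i}\mathbf b_{t-i-1}$. Since $\gamma<0$ and $\mathbf C_t$ is bounded, $\mathbb E|\Pi_{k,0}|^s$ decays geometrically in $k$ for small $s>0$ (see the proof of [1, Proposition 2.1]). In particular, (3) implies $\mathbb E|w_0|^s<\infty$ for small $s>0$.

Even without (3),
$$W_t:=\sum_{k\ge0}\rho^k|w_{t-k}|\le\sum_{i\ge0}|\mathbf b_{t-i-1}|\sum_{k=0}^i\rho^k|\Pi_{t-k,t-i}|<\infty\quad\text{a.s.}$$
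Indeed, the inner sum has a geometrically decaying $s$-th moment, so it decays geometrically a.s. Also $\log^+|\mathbf b_{-i}|=o(i)$ a.s. by H2. Hence $g_t$ is well defined.

### The error in the log-volatility

Write $1/B_\theta(z)=\sum_k\psi_k(\theta)z^k$. By H1 and Cauchy's estimates, uniformly on $\Theta$,
$$|\psi_k(\theta)|+|\nabla\psi_k(\theta)|\le C\rho^k,\qquad|\psi_k(\theta)-\psi_k(\theta^*)|\le C\rho^k|\theta-\theta^*|.$$
Define $(\phi*X)_t=\sum_{k=0}^{t-1}\phi_kX_{t-k}$ and $D(\theta,u)=\psi(\theta)*u'w$. With $D_t=0$ for $t\le0$, we have $B_\theta(L)D_t(\theta,u)=u'w_t$ for $t\ge1$. Young's inequality therefore gives
$$C^{-1}\|u'w\|\le\|D(\theta,u)\|\le C\|u'w\|.\tag{5}$$

For $t>\max(p,q)$, subtracting the two recursions gives $B_\theta(L)\{\tilde h_t(\theta)-h_t\}=(\theta-\theta_0)'w_t$. Hence
$$\tilde h_t(\theta)-h_t=D_t(\theta,\theta-\theta_0)+r_t(\theta),\qquad\sup_\Theta|r_t(\theta)|\le K\rho^t,\tag{6}$$
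because $r_t(\theta)$ solves the homogeneous recursion for these $t$. With differentiable initial values, we also have $|\nabla r_t(\theta)|\le K\rho^t$ near $\theta_0$. Finally, $|u'g_t-D_t(\theta_0,u)|\le K|u|\rho^t$.

**Lemma 1.**

(i) If $v'x_t$ is $\mathcal F_{t-1}$-measurable, then $v=0$. If $u'w_t=0$ a.s., then $u=0$.

(ii) There is $c>0$ such that, a.s. for all large $n$, for all $u\in\mathbb R^d$ and $\theta\in\Theta$,
$$\|u'w\|^2\ge cn|u|^2,\qquad\sum_t\min\{1,D_t(\theta,u)^2\}\ge cn\min(1,|u|^2).$$

*Proof.* (i) This is the identification argument of [1,2]. Condition on $\mathcal F_{t-1}$. Since $\xi_t$ is nondegenerate given either sign of $\eta_t$, we get $v_1=v_2=0$. The third coordinate, if present, then vanishes too.

Write $u'w_t=u_0+U(L)'x_t+F(L)h_t$, where $U(0)=0$, $F(0)=0$, $\deg U\le q$ and $\deg F\le p$. If this vanishes, applying $B(L)$ shows that $(BU+FA)(L)'x_t$ is constant. The first assertion rules out a lowest nonzero coefficient, so $BU+FA=0$.

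If $p=0$, then $F=0$ and so $U=0$. If $p>0$, H3 gives $F=BR$ and $U=-RA$ for a polynomial $R$ with $R(0)=0$. A nonzero $R$ would force $\beta_p=0$ and $\alpha_q=0$. Thus $R=0$, and $u=0$.

(ii) The function $u\mapsto\mathbb E\min\{1,(u'w_0)^2\}$ is continuous and positive on the unit sphere. The uniform ergodic theorem on the sphere and scaling give, eventually,
$$\sum_t\min\{1,(u'w_t)^2\}\ge cn\min(1,|u|^2)\quad\text{for all }u.$$
The first bound follows by homogeneity. The second follows because $u'w_t$ is a combination of $D_t,\dots,D_{t-p}$ with bounded coefficients. ∎

### A basic inequality

Put
$$\hat u=\hat\theta_n-\theta_0,\quad\hat D=D(\hat\theta_n,\hat u),\quad\hat r_t=r_t(\hat\theta_n),\quad f(z,x)=z(e^{-x}-1)+x.$$
Up to a term free of $\theta$, the criterion is $\sum_tf(Z_t,\tilde h_t(\theta)-h_t)$.

Since $\sum_{t\ge1}(1+Z_t)\rho^t<\infty$ a.s., we have $\sup_\Theta\sum_t|f(Z_t,r_t(\theta))|\le K$. This proves the following inequality at $\lambda=0$. Comparing the criterion at $\hat\theta_n$ and $\theta_0$ proves it at $\lambda=1$, and convexity gives the remaining values:
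$$\sum_tf(Z_t,\lambda\hat D_t+\hat r_t)\le K,\qquad0\le\lambda\le1.\tag{7}$$

Let $\chi(x)=e^{-x}-1$ for $x\ge-1$, continued by its tangent line for $x<-1$. Let $H(x)=\min(x^2,|x|)$. Then $\chi$ is 3-Lipschitz, and
$$-1\le\chi(x)\le e^{-x}-1,\qquad\chi(x)+x\ge H(x)/3.$$
The last bound follows from Taylor's formula for $|x|\le1$ and from convexity elsewhere. Consequently, for $z>0$,
$$f(z,x+r)\ge z\chi(x)+x-(3z+1)|r|,\tag{8}$$
$$z\chi(x)+x\ge(1-z)x+zH(x)/3.\tag{9}$$

We also need a determinant bound. Let $\Lambda_0$ be positive definite and $\Lambda_t=\Lambda_{t-1}+v_tv_t'$. Then $v_t'\Lambda_t^{-1}v_t=1-\det\Lambda_{t-1}/\det\Lambda_t$, so
$$\sum_tv_t'\Lambda_t^{-1}v_t\le\log(\det\Lambda_n/\det\Lambda_0).\tag{10}$$

## 3. Proof of Theorem 1

Choose $s\in(0,1]$ with $\mathbb E|\xi_0|^s+\mathbb E|w_0|^s<\infty$. Let $N$ be the power of two with $N/2<n\le N$, and put $M=N/\log^2N$. All Borel–Cantelli arguments below run over these values of $N$. In particular, $\max_{1\le t\le N}|w_t|\le N^{2/s}$ eventually, a.s. Let $\mathcal U=\{u:|u|\le\operatorname{diam}\Theta\}$.

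**Step 1: a uniform lower bound.** We claim that a.s., uniformly over those $(\theta,u)\in\Theta\times\mathcal U$ for which $D=D(\theta,u)$ satisfies $\min_tD_t\ge-M$,
$$\sum_t\{Z_t\chi(D_t)+D_t\}\ge\tfrac14\sum_tH(D_t)-o(n).\tag{11}$$

Fix $z_0$ such that $\delta:=\mathbb E(Z_0-z_0)^+<1/36$. Put $e_t=\min(Z_t,z_0)-(1-\delta)$, which is centered. Using $\chi\ge-1$ and $|\chi|\le3(1+H)$, we get
$$Z_t\chi(x)+x\ge(\tfrac13-3\delta)H(x)+e_t\chi(x)-3\delta-(Z_t-z_0)^+.\tag{12}$$

Let $\lambda_N=(\log N)^{3/2}/N$. For fixed $(\theta,u)$ the sequence $D$ is predictable. By Hoeffding's lemma,
$$\exp\Big\{-\lambda_N\sum_{t=1}^ke_t\chi(D_t)-\lambda_N^2z_0^2\sum_{t=1}^k\chi(D_t)^2\Big\}$$
is a supermartingale in $k$. Thus, outside an event of probability at most $\exp\{-(\log N)^{5/4}\}$, for all $n\le N$,
$$-\sum_te_t\chi(D_t)\le\lambda_Nz_0^2\sum_t\chi(D_t)^2+N(\log N)^{-1/4}.\tag{13}$$

Take a net of $\Theta\times\mathcal U$ with mesh $N^{-4/s-2}$ and cardinality polynomial in $N$. By Borel–Cantelli, (13) eventually holds on the whole net. Both $|D_t|$ and its Lipschitz constant in $(\theta,u)$ are $O(N^{2/s})$. So (13) extends to all of $\Theta\times\mathcal U$ with an error $o(1)$.

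For $x\ge-M$ we have $\chi(x)^2\le9MH(x)$, and $\lambda_NM\to0$. By (12), (13) and the strong law, the left side of (11) is at least $\frac14\sum_tH(D_t)-(4\delta+o(1))n$. Letting $z_0\to\infty$ through the integers proves (11).

**Step 2: very small innovations occur only at times of low leverage.** Put
$$\ell_t=w_t'\Big(I+\sum_{j=1}^tw_jw_j'\Big)^{-1}w_t,\qquad\bar\ell_t=\sum_{k=0}^{t-1}\rho^k\ell_{t-k}.$$
For $t\le n$, Cauchy–Schwarz gives $(u'w_t)^2\le\ell_t(|u|^2+\|u'w\|^2)$. With (5), this yields
$$D_t(\theta,u)^2\le C\bar\ell_t\{|u|^2+\|D(\theta,u)\|^2\}.\tag{14}$$
By (10) and Jensen's inequality,
$$\mathbb E\sum_{t=1}^N\bar\ell_t\le C\log(1+N\mathbb E|w_0|^s)\le C\log N.$$
Since $\bar\ell$ is predictable,
$$\mathbb E\sum_{t=1}^N\bar\ell_t1\{\xi_t\le-M/2\}\le CM^{-s}\log N.$$
By Markov's inequality and Borel–Cantelli, a.s. for large $N$ and all $1\le t\le N$,
$$\xi_t\le-M/2\quad\Longrightarrow\quad\bar\ell_t\le N^{-s/2}.\tag{15}$$

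**Step 3: conclusion.** Suppose that $\min_t\hat D_t<-M$ for some large $n$. Choose $\lambda\in(0,1)$ such that $D=\lambda\hat D=D(\hat\theta_n,\lambda\hat u)$ has minimum $-M$, attained at $t^*$.

By (7), (8) and (11), $\sum_tH(D_t)=o(n)$, and hence $\|D\|\le N$. Then (14) gives $\bar\ell_{t^*}\ge c/\log^4N$. By (15), $\xi_{t^*}>-M/2$.

Keep only the exponential term with index $t^*$ on the left side of (7). That side is then at least
$$e^{M/2-K}-\sum_tZ_t-nM-K,$$
which tends to infinity. This contradicts (7).

Therefore $\min_t\hat D_t\ge-M$ eventually. Now (7), (8) and (11) give $\sum_tH(\hat D_t)=o(n)$, and Lemma 1(ii) gives $\hat u\to0$ a.s. ∎

## 4. A bounded predictable representation of the regressors

For general predictable regressors, bounds on the self-normalized score contain a logarithmic factor [7]. The next lemma removes this factor for solutions of (2), without any assumption on the tails beyond H2.

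**Lemma 2.** For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. For all large $n$ there are predictable vectors $V_1,\dots,V_n$, of a finite dimension that may depend on $n$, such that:

(i) $\sum_j(\sum_tV_{t,j}^2)^{1/2}\le C_\varepsilon$, where $j$ indexes coordinates. In particular, $\sum_t|V_t|^2\le C_\varepsilon^2$.

(ii) With probability at least $1-\varepsilon$, for every $u\in\mathbb R^d$ and every sequence $\phi$ with $|\phi_k|\le\rho^k$, there is a vector $a$ with
$$|a|\le\|u'w\|,\qquad(\phi*u'w)_t=a'V_t\quad(1\le t\le n).$$

*Proof.* Constants in this proof may depend on $\varepsilon$ but not on $n$. It suffices to construct predictable vectors $v_t$ of bounded dimension, with $\sum_t|v_t|^2\le C$, such that with probability at least $1-4\varepsilon$ every $u$ admits a representation
$$u'w_t=a'v_t\quad(1\le t\le n),\qquad|a|\le C\|u'w\|.\tag{16}$$
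Indeed, set $v_t=0$ for $t\le0$ and $V_t=(\rho^{k/2}v_{t-k})_{0\le k<n}$. The coefficient vector $(\phi_k\rho^{-k/2}a)_{0\le k<n}$ then represents $\phi*u'w$. Rescaling $V$ by a constant and replacing $\varepsilon$ by $\varepsilon/4$ gives the lemma.

For $t\ge j$, put $w_t^{(j)}=w_t-\Pi_{t,j}w_j$. This is the solution of (2) restarted from zero at time $j$. It depends only on $\eta_j,\dots,\eta_{t-1}$.

**Step 1: a deterministic reference matrix.** Fix an integer $l\ge128d^2/\varepsilon$. Put $m=\lfloor n/l\rfloor$, $t_i=(i-1)m+1$, and
$$G_i=mI+\sum_{t=t_i}^{t_i+m-1}w_t^{(t_i)}w_t^{(t_i)\prime},\qquad i\ge1.$$
These matrices are iid and positive definite.

Let $X$ and $X^*$ be sums of $k$ and $k^*$ of them over disjoint index sets. If $X\not\preceq X^*$, then $\operatorname{tr}\{X(X+X^*)^{-1}\}>1/2$. By exchangeability this trace has mean $dk/(k+k^*)$. Hence
$$\mathbb P(X\not\preceq X^*)\le2dk/(k+k^*).$$
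For $\Gamma^*=G_{l+1}+\dots+G_{l+16d}$, this gives
$$\mathbb P(G_1\not\preceq\Gamma^*)\le1/8,\qquad\mathbb P(\Gamma^*\not\preceq G_1+\dots+G_l)\le\varepsilon/4.$$
Condition on $\Gamma^*$. By Markov's inequality, the two conditional probabilities exceed $1/2$ and $\varepsilon$, respectively, with probability at most $1/4$ each. So there is a deterministic matrix $\Gamma\succeq mI$, depending on $n$, such that
$$\mathbb P(G_1\preceq\Gamma)\ge1/2,\qquad\mathbb P(\Gamma\preceq G_1+\dots+G_l)\ge1-\varepsilon.\tag{17}$$

Next,
$$u'(G_1+\dots+G_l)u\le n|u|^2+2\|u'w\|^2+2|u|^2\sum_{i=1}^l\sum_{t\ge t_i}|\Pi_{t,t_i}w_{t_i}|^2.$$
Each of the $l$ inner sums is a.s. finite and has a law that does not depend on $n$. By Lemma 1(ii), for large $n$ and with probability at least $1-2\varepsilon$,
$$u'\Gamma u\le C\|u'w\|^2\quad\text{for all }u.\tag{18}$$

**Step 2: restarts.** Put $\tau_0=1$. Let $\tau_{i+1}$ be the first $t>\tau_i$ such that
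$$t=\tau_i+m\qquad\text{or}\qquad\sum_{j=\tau_i}^tw_j^{(\tau_i)}w_j^{(\tau_i)\prime}\not\preceq\Gamma.$$
Each $\tau_i-1$ is a stopping time. So $(\eta_{\tau_i+k})_{k\ge0}$ is a copy of $(\eta_k)_{k\ge0}$ independent of $\mathcal F_{\tau_i-1}$, and the gaps $\tau_{i+1}-\tau_i$ are iid.

By (17), each gap equals $m$ with probability at least $1/2$. Also $(l+1)m\ge n$ for large $n$. Hence there is an integer $R$, not depending on $n$, with
$$\mathbb P(\tau_R>n)\ge1-\varepsilon.\tag{19}$$
Since $\Gamma\succeq mI$ and $m\to\infty$, each gap tends to infinity in probability.

Put $\bar w_t=w_t^{(\tau_i)}$ for $\tau_i\le t<\tau_{i+1}$. Put $\zeta_0=w_1$, and $\zeta_i=w_{\tau_i}^{(\tau_{i-1})}$ for $i\ge1$. By the linearity of (2) and the definition of the restarts,
$$w_t=\bar w_t+\sum_{i:\tau_i\le t}\Pi_{t,\tau_i}\zeta_i,\qquad\sum_{\tau_i\le t<\tau_{i+1}}\bar w_t\bar w_t'\preceq\Gamma.\tag{20}$$

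**Step 3: the overshoots.** The vectors $\zeta_i$ may be arbitrarily large. We bound their contributions in terms of $\|u'w\|$.

Let $k_i$ be the least integer such that the matrices $\Pi_{\tau_i+j,\tau_i}$ with $0\le j\le k_i$ span the same space as those with $j\ge0$. It is finite because the space of matrices has finite dimension. By equivalence of norms, there is a finite random variable
$$Y_i\ge k_i+\sum_{t\ge\tau_i}|\Pi_{t,\tau_i}|$$
such that, for every $k\le k_i$ and every $X\in\operatorname{span}\{\Pi_{\tau_i+j,\tau_i}:0\le j\le k\}$,
$$|X|\le Y_i\max_{0\le j\le k}|\langle X,\Pi_{\tau_i+j,\tau_i}\rangle|.\tag{21}$$
Here $\langle\cdot,\cdot\rangle$ is the Frobenius inner product.

The least such $Y_i$ is a fixed function of $(\eta_{\tau_i+k})_{k\ge0}$, so its law depends on neither $i$ nor $n$. We can therefore choose a constant $Y$ such that, for large $n$ and with probability at least $1-\varepsilon$,
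$$Y_i\le Y<\tau_{i+1}-\tau_i\qquad(0\le i<R).\tag{22}$$

Work on the intersection of the events in (18), (19) and (22), and fix $u$. If $\tau_i\le n$, let $X_i$ be the orthogonal projection of $u\zeta_i'$ onto $\operatorname{span}\{\Pi_{t,\tau_i}:\tau_i\le t\le n\}$. Otherwise put $X_i=0$. By (20),
$$u'w_t=u'\bar w_t+\sum_{i:\tau_i\le t}\langle X_i,\Pi_{t,\tau_i}\rangle,\qquad1\le t\le n.\tag{23}$$

For $\tau_i\le n$, apply (21) to $X_i$ with $k=\min(k_i,n-\tau_i)$. The times involved precede $\tau_{i+1}$, so only $X_0,\dots,X_i$ occur in (23) at those times. Moreover $|u'\bar w_t|^2\le u'\Gamma u$. Using (18), we obtain
$$|X_i|\le CY\|u'w\|+Y^2\sum_{j<i}|X_j|.$$
Induction over $i<R$ gives $|X_i|\le C\|u'w\|$.

Finally, let $v_t$ consist of the vector $\Gamma^{-1/2}\bar w_t1\{t<\tau_R\}$ and the entries of the matrices
$$\Pi_{t,\tau_i}\,1\Big\{t\ge\tau_i,\ \sum_{j=\tau_i}^t|\Pi_{j,\tau_i}|\le Y\Big\},\qquad0\le i<R.$$
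This sequence is predictable, has dimension $d+Rd^2$, and satisfies $\sum_t|v_t|^2\le R(d+Y^2)$. By (23), the representation (16) holds with $a=(\Gamma^{1/2}u,X_0,\dots,X_{R-1})$. ∎

If $\kappa_4<\infty$, then $\mathbb E|\sum_t(1-Z_t)V_t|^2\le\kappa_4C_\varepsilon^2$. Lemma 2 thus implies
$$\sup_{u\ne0}\ \sup_{\phi:\,|\phi_k|\le\rho^k}\frac{|\sum_t(1-Z_t)(\phi*u'w)_t|}{\|u'w\|}=O_P(1).\tag{24}$$

## 5. Proof of Theorem 2

### Part (a)

Fix $\varepsilon\in(0,1)$ and put $r=\|\hat D\|$. Apply Lemma 2 and (5), rescaling $V$ and $C_\varepsilon$ by a constant. With probability at least $1-\varepsilon$,
$$\hat D_t=a'V_t\quad(1\le t\le n),\qquad|a|\le r.\tag{25}$$
For a constant $\nu>0$ chosen below, let $T=\{1\le t\le n:|V_t|\le\nu\}$. Membership of $T$ is predictable. Its complement $T^c$ in $\{1,\dots,n\}$ has at most $C_\varepsilon^2/\nu^2$ elements.

**The linear term on $T$.** Put $V_t^*=V_t1\{t\in T\}$. For $\mu>0$, define
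$$S_t=\sum_{j=1}^t(1-Z_j)V_j^*,\qquad\Lambda_t=\mu I+\sum_{j=1}^tV_j^*V_j^{*\prime},\qquad Q_t=S_t'\Lambda_t^{-1}S_t.$$
Since $\Lambda_t$ is predictable and increasing,
$$\mathbb E(Q_t\mid\mathcal F_{t-1})\le Q_{t-1}+\kappa_4V_t^{*\prime}\Lambda_t^{-1}V_t^*.$$
By (10), Hadamard's determinant inequality, the bound $\log(1+x^2)\le|x|$ and Lemma 2(i),
$$\mathbb EQ_n\le\kappa_4\,\mathbb E\sum_j\log\Big(1+\mu^{-1}\sum_tV_{t,j}^2\Big)\le\kappa_4C_\varepsilon\mu^{-1/2}.$$
Choose $\mu$ with $16\kappa_4C_\varepsilon\sqrt\mu\le\varepsilon$. Then $Q_n\le1/(16\mu)$ with probability at least $1-\varepsilon$. When this and (25) hold,
$$\Big|\sum_{t\in T}(1-Z_t)\hat D_t\Big|\le(Q_n\,a'\Lambda_na)^{1/2}\le\frac r4+b\|\hat D\|_T,\qquad b=\frac1{4\sqrt\mu}.\tag{26}$$

**Small innovations.** By predictability,
$$\mathbb E\sum_t|V_t|^21\{Z_t<\delta\}\le C_\varepsilon^2\,\mathbb P(Z_0<\delta).$$
Choose $\delta>0$ so that this sum is at most $\{4(b+1)\}^{-2}$ with probability at least $1-\varepsilon$. Put $x=\|\hat D\|_{T\cap\{t:Z_t\ge\delta\}}$. When this bound and (25) hold,
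$$\|\hat D\|_T\le x+\frac r{4(b+1)}.\tag{27}$$
Neither $b$ nor $\delta$ depends on $\nu$. We now fix $\nu=\delta/\{3(b+1)^2\}$.

**The terms in $T^c$.** The function $\Xi(z)=\sup_{y\in\mathbb R}\{|y|-f(z,y)\}$ is finite and nonnegative for $z>0$. By predictability,
$$\mathbb P\Big(\max_{t\in T^c}\Xi(Z_t)>M\Big)\le C_\varepsilon^2\nu^{-2}\,\mathbb P(\Xi(Z_0)>M).$$
Hence $\sum_{t\in T^c}\Xi(Z_t)=O_P(1)$.

**Combining the bounds.** With probability at least $1-3\varepsilon$, (25)–(27) all hold. Suppose in addition that $r\ge1/\nu$. On $T$ we have $|\hat D_t|\le\nu r$, so $H(\hat D_t)\ge\hat D_t^2/(\nu r)$.

Use (7) with $\lambda=1$. Apply (8) and (9) on $T$, and the definition of $\Xi$ on $T^c$. This gives
$$\begin{aligned}
K+\sum_{t\in T^c}\Xi(Z_t)&\ge\sum_{t\in T^c}|\hat D_t|+\sum_{t\in T}(1-Z_t)\hat D_t+\frac13\sum_{t\in T}Z_tH(\hat D_t)\\
&\ge(r-\|\hat D\|_T)-\frac r4-b\|\hat D\|_T+\frac{\delta x^2}{3\nu r}\\
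&\ge\frac r2-(b+1)x+\frac{(b+1)^2x^2}r\ \ge\ \frac r4.
\end{aligned}$$
Since $\varepsilon$ is arbitrary, $\|\hat D\|=O_P(1)$.

Put $\Delta_t=\tilde h_t(\hat\theta_n)-h_t$. By (5), (6) and Lemma 1(ii),
$$\|\Delta\|=O_P(1),\qquad\|\hat u'w\|=O_P(1),\qquad\sqrt n\,|\hat u|=O_P(1).\tag{28}$$
This proves (a). It also shows that $\hat\theta_n$ is interior with probability tending to one.

### Part (b)

**Directions orthogonal to $\mathcal S$.** By the ergodic theorem and (28), $\|(P\hat u)'w\|=O_P(1)$. Hence $\|(\hat u-P\hat u)'w\|=O_P(1)$.

On the unit sphere of $\mathcal S^\perp$, the continuous functions $u\mapsto\mathbb E[(u'w_0)^21\{|w_0|\le M\}]$ increase to infinity with $M$. By compactness they do so uniformly. The ergodic theorem then shows that $n^{-1}\|u'w\|^2\to\infty$ a.s., uniformly on that sphere. Therefore
$$\sqrt n(\hat u-P\hat u)=o_P(1).\tag{29}$$

**Replacing the gradient.** For $v\in\mathbb R^d$, differentiation of (6) gives
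$$v'(\hat g_t-g_t)=\big(\{\psi(\hat\theta_n)-\psi(\theta_0)\}*v'w\big)_t+\big(\partial_v\psi(\hat\theta_n)*\hat u'w\big)_t+O(K|v|\rho^t).\tag{30}$$
Consequently,
$$\|v'(\hat g-g)\|\le C|\hat u|\,\|v'w\|+C|v|\,\|\hat u'w\|+K|v|.\tag{31}$$

Now fix $v\in\mathcal S$. Then $\|v'w\|=O_P(\sqrt n)$, so (31) is $O_P(1)$. Applying (24) to the two convolutions in (30) gives
$$\sum_t(1-Z_t)v'(\hat g_t-g_t)=O_P(1).$$
By (28), $\|1-e^{-\Delta}\|=O_P(1)$. Since $\kappa_4<\infty$, we have $\max_tZ_t=o_P(\sqrt n)$. Cauchy–Schwarz gives
$$\sum_tZ_t(1-e^{-\Delta_t})v'(\hat g_t-g_t)=o_P(\sqrt n).$$
The first-order condition $\sum_t(1-Z_te^{-\Delta_t})v'\hat g_t=0$ therefore becomes
$$\sum_t(Z_t-1)v'g_t=\sum_tU_t(1-e^{-\Delta_t})+o_P(\sqrt n),\qquad U_t=Z_tv'g_t.\tag{32}$$
The sequence $(U_t)$ is stationary, ergodic and square integrable.

**Linearization.** Put $R_t=1-e^{-\Delta_t}-(P\hat u)'g_t$. Then $\|R\|=O_P(1)$. By (6) and Taylor's formula,
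$$|R_t|\le e^{\|\Delta\|}\Delta_t^2+K\rho^t+C(|\hat u-P\hat u|+|\hat u|^2)W_t.$$
Split the sum according to whether $W_t\le M$ or not. We obtain
$$\begin{aligned}
\frac1{\sqrt n}\sum_t|U_tR_t|\le{}&O_P(1)\frac{\max_t|U_t|}{\sqrt n}+CM\sqrt n\,(|\hat u-P\hat u|+|\hat u|^2)\,\frac1n\sum_t|U_t|\\
&+\|R\|\Big(\frac1n\sum_tU_t^21\{W_t>M\}\Big)^{1/2}.
\end{aligned}$$
For fixed $M$, the first two terms are $o_P(1)$, by square integrability, (28) and (29). The last average converges to $\mathbb E[U_0^21\{W_0>M\}]$, which tends to zero as $M\to\infty$. Hence $\sum_tU_tR_t=o_P(\sqrt n)$.

Let $v$ run over a basis of $\mathcal S$ in (32). Since $n^{-1}\sum_tZ_t(Pg_t)(Pg_t)'\to J_{\mathcal S}$ a.s., we get
$$J_{\mathcal S}\sqrt n\,P\hat u=\frac1{\sqrt n}\sum_t(Z_t-1)Pg_t+o_P(1).$$
Because $w_t=B(L)g_t$, Lemma 1(i) shows that $J_{\mathcal S}$ is positive definite on $\mathcal S$. Together with (29), this proves the expansion in (b).

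The summands $(Z_t-1)\Sigma g_t$ are stationary ergodic martingale differences with covariance $(\kappa_4-1)\Sigma$. The central limit theorem for such square-integrable sequences [12] completes the proof of (b).

### Part (c)

By (5) and Lemma 1(ii), eventually $\|v'g\|\ge c\|v'w\|$ for all $v$. By (28), (31) and Lemma 1(ii),
$$\sup_{v\ne0}\frac{\|v'(\hat g-g)\|}{\|v'g\|}=o_P(1).$$
With $J_n=n^{-1}\sum_tg_tg_t'$, this gives $(1-o_P(1))J_n\preceq\hat J_n\preceq(1+o_P(1))J_n$. So it suffices to prove $J_n^{-1}\to\Sigma$ a.s.

Fix $v$, and recall that $v'J_n^{-1}v=\max_u(2v'u-u'J_nu)$. Taking $u=\Sigma v\in\mathcal S$ gives $\liminf v'J_n^{-1}v\ge v'\Sigma v$.

For the upper bound, let $J^{[M]}=\mathbb E[g_0g_0'1\{|g_0|\le M\}]$. These matrices increase with $M$ and are eventually positive definite. By the ergodic theorem,
$$\limsup_nv'J_n^{-1}v\le\lambda^*:=\lim_{M\to\infty}v'(J^{[M]})^{-1}v.$$
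The maximizers $u_M=(J^{[M]})^{-1}v$ are bounded. Let $u$ be a limit point. For each $M_0$, monotonicity gives $0\le\lambda^*\le2v'u-u'J^{[M_0]}u$. Letting $M_0\to\infty$ shows that $u\in\mathcal S$ and
$$\lambda^*\le2v'u-u'J_{\mathcal S}u\le v'\Sigma v.$$
Thus $J_n^{-1}\to\Sigma$.

Finally,
$$\Big|\hat\kappa_4-\frac1n\sum_tZ_t^2\Big|\le\frac1n\,(\max_tZ_t)\,\|Z\|\,\|e^{-2\Delta}-1\|=o_P(1).$$
This proves (c). ∎

## 6. Proofs of Theorem 3 and Corollary 4

### Theorem 3

The matrix $\Sigma$ is nonsingular exactly when $w_0\in L^2$. Since $h_0$ and $\xi_0$ are independent, $y_0\in L^2$ exactly when both $h_0$ and $\xi_0$ are in $L^2$. This proves $1\Leftrightarrow2$. It remains to characterize $h_0\in L^2$, assuming $\xi_0\in L^2$.

Let $\iota_t=(I_t^+,I_t^-)'$, with a third coordinate $0$ in the extended model. Then $x_t=h_t\iota_t+\nu_t$, where $\nu_t\in L^2$ is a function of $\eta_t$. Equation (1) becomes
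$$\Phi(L)h_t=\bar\omega+A(L)'m_t,\qquad m_t=h_t(\iota_t-\mathbb E\iota_0)+\nu_t-\mathbb E\nu_0,\tag{33}$$
for a constant $\bar\omega$.

**Necessity.** Suppose that $h_0\in L^2$. Then $(m_t)$ is a martingale difference sequence, and its covariance is nonsingular by Lemma 1(i). The vectors $\pi_k=\operatorname{Var}(m_0)^{-1}\mathbb E(h_km_0)$ vanish for $k\le0$. They are square summable by Bessel's inequality.

Multiplying (33) by $m_0$ and taking expectations gives $\sum_k\pi_kz^k=A(z)/\Phi(z)$. A rational function with square-summable Taylor coefficients has no pole in $|z|\le1$. So a zero of $\Phi$ in that disc would be a zero of $A$, and hence of $B$. This is excluded by H1.

We may therefore invert $\Phi(L)$. Put
$$\bar h=\bar\omega/\Phi(1),\qquad X_t=h_t-\bar h,\qquad m_t^0=\bar h(\iota_t-\mathbb E\iota_0)+\nu_t-\mathbb E\nu_0.$$
Then
$$X_t=\sum_{k\ge1}\pi_k'\{X_{t-k}(\iota_{t-k}-\mathbb E\iota_0)+m_{t-k}^0\}.\tag{34}$$
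Since $X_t$ is centered and independent of $\eta_t$, orthogonality and Parseval's identity give
$$\mathbb EX_0^2=\varrho\,\mathbb EX_0^2+\sum_k\pi_k'\operatorname{Var}(m_0^0)\pi_k.$$
The argument of Lemma 1(i), with $\bar h$ in place of $h_t$, shows that $\operatorname{Var}(m_0^0)$ is nonsingular. If some $\pi_k\ne0$, the last sum is positive, so $\varrho<1$. Otherwise $\varrho=0$.

**Sufficiency.** Assume condition 3, and define $\pi_k$ by expanding $A/\Phi$. Consider the complete space of stationary processes $X_t=F(\eta_{t-1},\eta_{t-2},\dots)$ that are centered and square integrable. The right side of (34) is a contraction on this space, with constant $\sqrt\varrho$. For its fixed point $X$, the process $\bar h+X_t$ solves (33), and hence (1). By uniqueness of the stationary solution, $h_t=\bar h+X_t\in L^2$. ∎

### Corollary 4

Put $\bar\mu=p_+\mu_++p_-\mu_-$. Then $\Phi(z)=1-\bar\mu z$, and for $|\bar\mu|<1$ we have $\varrho=p_+p_-(\mu_+-\mu_-)^2/(1-\bar\mu^2)$. So condition 3 reduces to $p_+\mu_+^2+p_-\mu_-^2<1$. This proves (a).

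In case (b), $h_0\notin L^2$. For $u=(u_\omega,u_+,u_-,u_\beta)'$,
$$u'w_{t+1}=u_\omega+(u_+I_t^++u_-I_t^-)\xi_t+\{(u_++u_\beta)I_t^++(u_-+u_\beta)I_t^-\}h_t.\tag{35}$$
Hence $\mathcal S=\{u:u_+=u_-=-u_\beta\}$. This space has dimension two, and no coordinate vector is orthogonal to it. The statements about $\Sigma$ follow, and (29) gives $\hat\mu_\pm-\mu_\pm=o_P(n^{-1/2})$.

The convex function $s\mapsto p_+|\mu_+|^s+p_-|\mu_-|^s$ is below $1$ for small $s>0$ and at least $1$ at $s=2$. So $\kappa$ exists and is unique. It also follows that $\mu_+\ne\mu_-$, so at least one of $\alpha_\pm$ is nonzero.

By (28), (35) and $\max_t|\xi_t|=o_P(\sqrt n)$,
$$|\hat\mu_\pm-\mu_\pm|\max_{1\le t<n}I_t^\pm|h_t|=O_P(1).\tag{36}$$
It remains to bound this maximum from below. Write
$$h_{t+1}=\mu_{(t)}h_t+\omega+\alpha_{(t)}\xi_t,$$
where the subscript $(t)$ stands for the sign of $\eta_t$.

Fix $x>1$ and divide time into consecutive trials, the first starting at time $1$. A trial starting at $j$ ends at the first $t\ge j+2$ for which
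$$\Pi=\mu_{(j+1)}\cdots\mu_{(t-1)}$$
has modulus outside $(1/2,x)$. The next trial starts at $t+1$. Since $\log|\Pi|$ is a random walk with negative drift, the mean length of a trial is bounded uniformly in $x$.

The process $|\Pi|^\kappa$ is a martingale. Optional stopping gives, at the end of the trial,
$$1\le2^{-\kappa}+(x\max|\mu_\pm|)^\kappa\,\mathbb P(|\Pi|\ge x).$$
Thus, given $\mathcal F_{j-1}$, the event $\{\alpha_{(j)}\ne0,\ |\Pi|\ge x,\ I_t^\pm=1\}$ has probability at least $cx^{-\kappa}$.

Condition further on all signs and on all $\xi_i$ with $i\ne j$. Then $h_t$ equals $\Pi\alpha_{(j)}\xi_j$ plus a constant. By H3, the conditional law of $\xi_j$ is one of two fixed nondegenerate laws. So on the preceding event, $|h_t|\ge cx$ with conditional probability at least $c$. Each trial therefore produces $I_t^\pm|h_t|\ge cx$ with probability at least $cx^{-\kappa}$, given its past.

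Take $x=(\varepsilon^2n)^{1/\kappa}$. By Markov's inequality, the first $\lfloor\varepsilon n\rfloor$ trials end before time $n$ with probability at least $1-C\varepsilon$. Hence
$$\limsup_n\mathbb P\Big(\max_{1\le t<n}I_t^\pm|h_t|<c(\varepsilon^2n)^{1/\kappa}\Big)\le C\varepsilon+e^{-c/\varepsilon}.$$
Together with (36), this gives $\hat\mu_\pm-\mu_\pm=O_P(n^{-1/\kappa})$. ∎

**Remark.** In the directions orthogonal to $\mathcal S$ we have proved upper bounds on the estimation error. We do not identify a nondegenerate limit law in those directions.
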